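\documentclass[conference]{IEEEtran}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Attr}{\mathit{Attr}}
\newcommand{\poly}{\mathrm{poly}}

\begin{document}
\title{The cost of maintaining traps and attractors\\ in games on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The paper studies games on graphs whose edges are only inserted or only deleted. Without an opponent, single-source reachability and strongly connected components can be maintained in almost linear total time. For B\"uchi games, and for end components under insertions, the known bounds are quadratic on sparse graphs. Our first contribution is a matching conditional lower bound. If one can maintain, in total time $O(m^{2-\varepsilon})$, whether a fixed vertex is attracted to a shrinking target set, then every Boolean circuit can be inverted on random inputs polynomially faster than by exhaustive search, circuit satisfiability has a similar non-uniform speed-up, and the Hitting Set conjecture fails. This holds although the offline problem takes linear time. Our second contribution transfers the bound to B\"uchi games, maximal end components, Horn formulas and $k$-cores. Finally, we show that the components in which a player can force a visit to every vertex can be maintained under insertions in total time $m^{1+o(1)}$.
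\end{abstract}

\section{Introduction}

\subsection{Games on changing graphs}

Games on graphs model a reactive system and its environment. While a system is being designed, choices are added to it or taken away, and one wants to update the solution of the game without computing it afresh \cite{CH}. An {\em arena} is a tuple $G=(V_0,V_1,E)$, where
\begin{itemize}
\item $V_0$ and $V_1$ are the disjoint finite sets of vertices of player 0 and player 1, and $V=V_0\cup V_1$;
\item $E\subseteq V\times V$ is a set of $m$ edges, and the set $E(v)$ of successors of each vertex $v$ is non-empty.
\end{itemize}
The players move a token along the edges, and the owner of the current vertex chooses the move. We do not require arenas to be bipartite.

The {\em attractor} $\Attr_1(T)$ of a target set $T\subseteq V$ is the least superset of $T$ that contains each vertex of $V_1$ with some successor in it and each vertex of $V_0$ with all successors in it. From exactly these vertices player 1 can force a visit to $T$. A set $X$ is a {\em 1-trap} if each vertex of $X$ has a successor in $X$ and each vertex of $X\cap V_1$ has all its successors in $X$. We often use the standard fact that $V\setminus \Attr_1(T)$ is the largest 1-trap disjoint from $T$. In a {\em B\"uchi game}, one player tries to visit a given set infinitely often.

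K. Chatterjee and M. Henzinger \cite{CH} gave the first dynamic algorithms for B\"uchi games. They handle insertions only, or deletions only, of the B\"uchi player's edges in total time $O(m|V|)$. At that time this was also the best bound for single-source reachability in ordinary graphs under deletions. The graph problems have since been solved almost optimally. A. Bernstein, M. Probst and C. Wulff-Nilsen \cite{BPW} maintain single-source reachability and strongly connected components (SCCs) under deletions in near-linear expected time. L. Chen et al. \cite{CKLMP} maintain SCCs under insertions in time $m^{1+o(1)}$. To our knowledge, the bounds for games have not been improved, and no superlinear lower bound on their total update time was known. This paper asks whether the progress on graphs extends to games, and gives a conditional negative answer.

\subsection{Forced traps and attractors}

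Our starting point is the work of Z. Liang, B. Khoussainov, T. Takisaka and M. Xiao \cite{LKTX}. They decide whether player 0 can visit every vertex infinitely often by turning the game into an insertion-only SCC problem. An edge of a player 1 vertex is inserted once all its successors lie in one component, so the data structure generates its own updates. Their analysis uses two game versions of strong connectivity.

\begin{definition}[after \cite{LKTX}]
A set $X\subseteq V$ is a {\bf forced trap (FT)} if it is a singleton, or a 1-trap that induces a strongly connected graph. An FT $X$ is {\bf forced-connected} if for all $u,v\in X$ player 0 can force the token from $u$ to $v$ inside $X$.
\end{definition}

One motivation for our work is to find out how far this method reaches when the arena itself changes. If player 1 moves at random, then the arena is a Markov decision process, and its FTs with at least two vertices are its end components with at least two vertices. Maximal end components can be maintained under deletions in near-linear expected total time \cite{CDHS}. Under insertions the known bound is $O(m)$ per edge \cite{CH}. As incremental SCCs now take almost linear time, one might expect the method of \cite{LKTX} to close this gap.

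The second motivation is the classical algorithm for B\"uchi games, which spends its time recomputing the attractor of a shrinking target set. Both motivations lead to the following problem.

\begin{definition}
In the {\bf decremental attractor maintenance (DAM)} problem we are given an arena, a set $T=T_0$ and a vertex $z$. An update removes one vertex from $T$. A query asks whether $z\in \Attr_1(T)$.
\end{definition}

Algorithms run on a word RAM with $O(\log m)$-bit words, and thus in polynomial space. They finish each operation before they see the next one. If edges are inserted, $m$ is their final number.

\begin{definition}\label{D:sub}
A randomized dynamic algorithm is {\bf subquadratic} if it has polynomial preprocessing time and there is an $\varepsilon>0$ such that, on every fixed sequence of at most $m$ operations, its expected total time is $O(m^{2-\varepsilon})$ and each answer is correct with probability at least $2/3$.
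\end{definition}

The definition covers amortized time $O(m^{1-\varepsilon})$ or $O(|V|^{1-\varepsilon})$ per operation, and it asks only for correctness against an oblivious adversary.

There is an obstacle to lower bounds. If all removals are known in advance, the DAM problem takes time $O(m)$: process them backwards, so that the attractor only grows. Hence no reduction that writes down a sequence of updates and then reads the answers can prove a superlinear bound. Known amortized bounds for partially dynamic problems, such as those in \cite{HKNS}, typically concern a distance or a matching size, which changes many times. Here the answer changes at most once.

\subsection{Our contributions}

\noindent{\bf 1.} We construct an arena of almost linear size that searches one list many times, although its target set only shrinks [See Theorem \ref{T:char}]. From it we derive that a subquadratic DAM algorithm would beat exhaustive search for inversion of arbitrary circuits, for circuit satisfiability with advice, and for Hitting Set [See Theorem \ref{T:main}]. Thus the trivial $O(m^2)$ bound has the optimal exponent if any one of these three speed-ups is impossible.

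\smallskip
\noindent{\bf 2.} We prove the same lower bound for maximal end components under insertions [See Theorem \ref{T:ft}], and for B\"uchi games under insertions and under deletions [See Theorem \ref{T:app}]. So three dynamic algorithms of \cite{CH} are conditionally optimal on sparse graphs, up to a factor $m^{o(1)}$. The bound also holds for Horn formulas under deletions and for the $k$-core under insertions. Y. Couto and C. Fernandes \cite{CF} proved conditional lower bounds for fully dynamic cores, and showed that the cost of an insertion cannot be bounded by the size of the change. Our bound concerns the total time of an insertion-only sequence.

\smallskip
\noindent{\bf 3.} We extend the method of \cite{LKTX} to maintain all maximal forced-connected sets under insertions of player 0's edges in total time $m^{1+o(1)}$ [See Theorem \ref{T:fc}]. Rerunning the linear-time static algorithm of C. Comin and R. Rizzi \cite{CR} for connectivity games after each insertion takes quadratic total time.

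\smallskip
Our lower bounds do not decide whether static B\"uchi games have a subquadratic algorithm. They show, conditionally, that a general-purpose DAM algorithm will not provide one.

\section{A characterization theorem}\label{S:char}

Fix a Boolean circuit $C(a,b)$ of size at most $d$, counting inputs and wires, and a list $B=(b_1,\ldots,b_n)$ of values for $b$, where $n\ge2$ is a power of two. A value of $a$ is a {\em request}. An index $j$ is a {\em witness} for $a$ if $C(a,b_j)=1$. We build an arena that checks, for one request after another, that a witness exists.

\begin{definition}
A {\bf network} of order $n$ is a directed acyclic graph with $n$ sources, called inputs, and $n$ sinks, called outputs, that has the following property. For every family of vertex-disjoint input-output paths, each input and each output not used by the family are joined by a path that is vertex-disjoint from the family.
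\end{definition}

Such networks are known as strictly non-blocking. The Appendix recalls a proof of the next lemma.

\begin{lemma}[D. Cantor \cite{Cantor}]\label{L:net}
A network of order $n$ with $O(n\log^2 n)$ edges can be built in polynomial time.
\end{lemma}

Let $\Lambda$ be the set of literals over the bits of $a$. For each $j$, take a circuit $K_j$ of size $O(d)$, made of AND and OR gates over $\Lambda$, whose output gate $y_j$ computes $C(a,b_j)$. It is obtained as usual by computing each gate of $C$ together with its negation. We write the constants as $\lambda\wedge\neg\lambda$ and $\lambda\vee\neg\lambda$, so $K_j$ has no constants.

The arena $G(C,B)$ has the following parts.
\begin{itemize}
\item {\em The clock} consists of player 0's vertices $c_0,\ldots,c_n$. Put $z=c_n$. There is an edge $(c_0,z)$, and an edge $(c_r,c_{r-1})$ for each $r\ge1$.
\item {\em The selector} $S$ is a network of order $n$ owned by player 1. For $r\geq 1$ there is an edge from $c_r$ to input $r$ of $S$. There is an edge from output $j$ of $S$ to $y_j$.
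\item {\em The circuits} are $K_1,\ldots,K_n$. Player 0 owns the AND gates and player 1 owns the OR gates. Each gate has edges to its arguments.
\item For each $\lambda\in\Lambda$ there is a network $N_\lambda$ of order $n$ owned by player 1. The literal $\lambda$ of $K_j$ is identified with input $j$ of $N_\lambda$. Output $r$ of $N_\lambda$ has an edge to $c_{r-1}$, called the {\em link} $(\lambda,r)$.
\end{itemize}
Finally, replace each network edge and each link $e=(u,v)$ by two new vertices $w_e,q_e$ of player 0 and the edges
$$(u,w_e),\quad (w_e,v),\quad (w_e,q_e),\quad (q_e,z).$$
The set $T_0$ consists of $c_0$ and all $q_e$. The arena has $m=O(dn\log^2 n)$ edges.

We still speak of $e$ as an edge. It is {\em open} while $q_e\in T$, and {\em closing} it means removing $q_e$ from $T$. The vertex $c_0$ is never removed. Since the tail of $e$ belongs to player 1, we have:
\begin{itemize}
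\item[$(*)$] If a path of open edges ends in $\Attr_1(T)$, then it starts in $\Attr_1(T)$.
\end{itemize}

\begin{definition}
A DAM instance is {\bf normal} if its arena has no loops, $z$ is the only successor of each vertex in $T_0$, and $\Attr_1(T_0)=V$.
\end{definition}

\begin{lemma}\label{L:normal}
The instance $(G(C,B),T_0,z)$ is normal.
\end{lemma}
\begin{proof}
Only the last condition needs a proof. Initially all edges are open. Each input of each $N_\lambda$ has a path through output 1 to $c_0$, so it is attracted by $(*)$. Hence all gates are attracted, then all vertices of $S$, and then $c_1,\ldots,c_n$ in turn. Now $(*)$ gives all vertices of each $N_\lambda$, and the vertices $w_e$ follow.
\end{proof}

A {\em history} is a sequence $H=((a_1,j_1),\ldots,(a_t,j_t))$ in which the indices $j_r$ are distinct and $j_r$ is a witness for $a_r$. It determines a sequence $\sigma(H)$ of operations that consists of $t$ rounds. Round $r$ has two steps.
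\begin{enumerate}
\item {\em Posing $a_r$.} Close the link $(\lambda,r)$ for each literal $\lambda$ that is false under $a_r$. Then make a query.
\item {\em Freezing $j_r$.} Select a path in $S$ from input $r$ to output $j_r$, and a path in each $N_\lambda$ from input $j_r$ to output $r$. Each path is vertex-disjoint from those selected earlier, and is found by breadth-first search. Close every network edge that ends on a newly selected path and does not belong to it.
\end{enumerate}
The paths exist because their endpoints are unused. A network vertex is {\em free} if it is on no selected path, and an index is {\em free} if it is not among $j_1,\ldots,j_t$. The construction gives the following properties after $\sigma(H)$.
\begin{itemize}
\item[(F1)] All selected paths are open.
\item[(F2)] A network edge with a free tail is open if and only if its head is free. Hence each free input of a network has an open path to each free output.
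\item[(F3)] The free inputs of $S$ and the free outputs of each $N_\lambda$ are those numbered $t+1,\ldots,n$. The free outputs of $S$ and the free inputs of each $N_\lambda$ are those numbered by free indices.
\item[(F4)] The link $(\lambda,r)$ is closed if and only if $r\le t$ and $\lambda$ is false under $a_r$.
\end{itemize}

The idea is that a literal counts as true in round $r$ if player 1 can go from it to $c_{r-1}$. A false literal leads only to $c_r$ and to later clock vertices. Once $c_r$ is secured, the literal is true again, without any edge being reopened. Freezing secures $c_r$ for good, at the price of one circuit and one path in each network.

\begin{lemma}\label{L:gate}
Let $j$ be a witness for $a$ and let $c_{r-1}\in\Attr_1(T)$. Suppose that, for each $\lambda$ true under $a$, the link $(\lambda,r)$ is open and $N_\lambda$ has an open path from input $j$ to output $r$. Then output $j$ of $S$ is in $\Attr_1(T)$.
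\end{lemma}
\begin{proof}
By $(*)$, each literal of $K_j$ that is true under $a$ is attracted. By induction on the gates, so is each gate of $K_j$ that is true under $a$. This includes $y_j$, the successor of output $j$ of $S$.
\end{proof}

\begin{theorem}[{\bf Characterization Theorem}]\label{T:char}
Let $H$ be a history of length $t<n$. Perform $\sigma(H)$ and then pose a request $a$ in round $t+1$. Then $z\in\Attr_1(T)$ if and only if $a$ has a free witness.
\end{theorem}
\begin{proof}
$\Leftarrow$: We first show by induction that $c_0,\ldots,c_t$ are attracted. We have $c_0\in T$. Let $1\le r\le t$ and let $c_{r-1}$ be attracted. By (F1) and (F4), Lemma \ref{L:gate} applies to $a_r$ and $j_r$, so output $j_r$ of $S$ is attracted. By (F1) and $(*)$, so is input $r$ of $S$. Thus both successors of $c_r$ are attracted, and so is $c_r$.

Now let $j$ be a free witness for $a$. By (F2)--(F4), Lemma \ref{L:gate} applies with $r=t+1$, so output $j$ of $S$ is attracted. This output is free. By (F2), (F3) and $(*)$, the inputs $t+1,\ldots,n$ of $S$ are attracted. Hence $c_{t+1},\ldots,c_n=z$ are attracted in turn.

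$\Rightarrow$: Assume that $a$ has no free witness. Let $X$ consist of
\begin{itemize}
\item $c_{t+1},\ldots,c_n$ and the free vertices of $S$;
\item the gates of $K_j$ that are false under $a$, for all free $j$;
\item the free vertices of $N_\lambda$, for all $\lambda$ false under $a$;
\item all $w_e$ such that the tail of $e$ is listed above, and all $q_e$ such that $e$ is closed.
\end{itemize}
Then $z\in X$ and $X\cap T=\emptyset$. It suffices to check that $X$ is a 1-trap.

For $r>t$, the vertex $c_r$ has an edge to input $r$ of $S$, which is free. A free output $j$ of $S$ has the single successor $y_j$, which is false under $a$ by assumption. All successors of the other network vertices in $X$ are vertices $w_e$ in $X$. A false OR gate has only false arguments, and a false AND gate has at least one. For free $j$, a false argument in $K_j$ is a gate in $X$, or the free input $j$ of some $N_\lambda$ with $\lambda$ false. Each $q_e$ has the successor $z$.

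It remains to consider $w_e\in X$. If $e$ is closed, then $q_e\in X$. If $e$ is an open network edge, then its head is free by (F2), and so it is in $X$. If $e$ is an open link $(\lambda,r)$, then $r\ge t+1$ by (F3). Moreover $r\ne t+1$, as $\lambda$ is false under $a$. Hence the head $c_{r-1}$ is in $X$.
\end{proof}

\section{The cost of maintaining attractors}

\subsection{Hardness results}

\begin{theorem}\label{T:main}
Suppose that the DAM problem on normal instances has a subquadratic algorithm. Then there is a $\gamma>0$ for which each of the following is true:
\begin{itemize}
\item[(A)] A randomized algorithm, given any circuit $f$ of size $s$ with $N$ inputs and the value $f(x)$ for a uniformly random $x$, finds a preimage of $f(x)$ with probability at least $2/3$ in time $2^{(1-\gamma)N}\poly(s)$.
\item[(B)] Satisfiability of circuits of size $s$ with $N$ inputs can be decided in deterministic time $2^{(1-\gamma)N}\poly(s)$, given $2^{N/2}\poly(s)$ bits of advice that depend only on $N$ and $s$.
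\item[(C)] Given two lists $P$ and $Q$ of $N$ subsets of $\{1,\ldots,d\}$, one can decide with bounded error, in time $N^{2-\gamma}\poly(d)$, whether some set of $P$ meets every set of $Q$.
\end{itemize}
\end{theorem}

Statement (A) is a uniform key-recovery attack that beats exhaustive search on every cipher. Statement (B) is a non-uniform speed-up for general circuits. Statement (C) contradicts the Hitting Set conjecture of A. Abboud, V. Vassilevska Williams and J. Wang \cite{AVW}, even in its weaker form with $d=N^{o(1)}$.

We work with general circuits on purpose. The 3SUM and APSP hypotheses have recently been refuted \cite{AV26}, and a refutation of the Exponential Time Hypothesis has been announced \cite{ETH}. We rely on none of these hypotheses, nor on the strong form of the last. In (A) and (B) the size $s$ can be any polynomial in $N$, or even $2^{o(N)}$. We are not aware of an algorithm that achieves any of (A), (B) and (C).

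\subsection{Revisiting rollback}

A usual way to reuse a partially dynamic algorithm is to undo its memory changes after each query \cite{AV14}. This yields only worst-case bounds, since an amortized algorithm may be slow on every operation that is undone. T. Kopelowitz, S. Pettie and E. Porat \cite{KPP} obtain amortized bounds for incremental matching by undoing cheap operations and keeping expensive ones.

We borrow this idea, but we cannot keep every expensive request. Keeping one without a witness would make the answer negative forever. So we interrupt every request that runs long, and we keep it only if somebody supplies a witness.

Let $\mathcal A$ be a subquadratic algorithm with exponent $2-\varepsilon$, where $\varepsilon<1$, and put $\delta=\varepsilon/2$. By taking the majority of a constant number of copies, we assume that each answer is wrong with probability at most $0.1$. We run $\mathcal A$ on $G(C,B)$, which is allowed by Lemma \ref{L:normal}. All our sequences have at most $|T_0|+n\le m$ operations. Let $M=O(m^{2-\varepsilon})$ be the bound on their expected time, and put
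$$\tau=\lceil 2M/n^{1-\delta}\rceil\le n^{1-\delta}\poly(d,\log n).$$

Let $H$ be a history of length less than $n$. Write $\pi_H(a)$ for the probability that $\mathcal A$, after $\sigma(H)$, completes the posing of $a$ within $\tau$ steps and answers yes. The probability is over all coins of $\mathcal A$, including those of the preprocessing. Call a history {\em slow} if $\pi_{H'}(a)\le0.4$ for each of its pairs $(a,j)$, where $H'$ is the part that precedes this pair.

\begin{lemma}\label{L:slow}
If $a$ has no free witness, then $\pi_H(a)\le0.1$. Every slow history has length at most $n^{1-\delta}$.
\end{lemma}
\begin{proof}
In the first case the answer yes is wrong by Theorem \ref{T:char}. For the second claim, fix a slow history of length $t$ and run $\mathcal A$ on its sequence of operations. In each round the request has a free witness, so $\mathcal A$ answers yes with probability at least $0.9$. It does so within $\tau$ steps with probability at most $0.4$. Hence the round takes more than $\tau$ steps with probability at least $1/2$. By linearity of expectation, $t\tau/2\le M$.
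\end{proof}

\subsection{A general framework}

We now turn $\mathcal A$ into a learner that makes few mistakes. Below, $\tilde O$ hides factors polynomial in $d$, $\log n$ and $\log(1/\eta)$.

\begin{theorem}\label{T:learn}
There are a constant $c\ge1$, depending only on $\mathcal A$, and a randomized data structure that is initialized with $C$, $B$ and $\eta\in(0,1/2]$ and has two operations.
\begin{itemize}
\item $\mathrm{TEST}(a)$ accepts or rejects in time $\tilde O(n^{1-\delta})$. It is deterministic and leaves the state unchanged.
\item $\mathrm{TEACH}(a,j)$ may be called if $\mathrm{TEST}(a)$ rejects and $j$ is a witness for $a$. The structure aborts if there are more than $n^{1-\delta}$ such calls.
\end{itemize}
The space is $\tilde O(n^c)$, and so is the expected time of the initialization and of each $\mathrm{TEACH}$. However the calls are chosen, with probability at least $1-\eta$ the structure is {\bf successful}: it never aborts, and in each of its states $\mathrm{TEST}$ accepts only requests that have a witness.
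\end{theorem}
\begin{proof}
The structure stores a history $H$, initially empty, and a {\em filter} for $H$. A filter consists of $R$ independent copies of $\mathcal A$, each run through the preprocessing and $\sigma(H)$. With each copy we store fresh coins for its next $\tau$ steps.

$\mathrm{TEST}(a)$ poses $a$ to each copy, stops the copy after at most $\tau$ steps, and undoes the changes to its memory. Let $\varphi(a)$ be the fraction of copies that answered yes. The test accepts if $\varphi(a)\ge0.25$ or if an index that occurs in $H$ is a witness for $a$. The second condition is checked directly.

$\mathrm{TEACH}(a,j)$ appends $(a,j)$ to $H$. This gives a history, since the rejection of $a$ implies that $j$ is free. Unless the structure aborts, the length is at most $n^{1-\delta}<n$, and a new filter is built from scratch with new coins.

Call a filter {\em good} if $|\varphi(a)-\pi_H(a)|<0.15$ for every request $a$. Its coins are drawn after $H$ is fixed, and there are at most $2^d$ requests. By Hoeffding's inequality it fails to be good with probability at most $2^{d+1}e^{-0.045R}$. For some $R=O(d+\log(n/\eta))$ this is at most $\eta/(2n)$. At most $2n$ filters are built, so all are good with probability at least $1-\eta$. This choice of $R$ also gives the stated time and space bounds.

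Assume that all filters are good. If $\varphi(a)\ge0.25$, then $\pi_H(a)>0.1$, and $a$ has a witness by Lemma \ref{L:slow}. If $a$ is rejected, then $\pi_H(a)<0.4$. So $H$ stays slow after every $\mathrm{TEACH}$, and by Lemma \ref{L:slow} the structure does not abort.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}

We assume that $N$ is large. For (A) and (B), put $h=\lfloor N/(2c+2)\rfloor$ and $n=2^h$, and let $B$ list $\{0,1\}^h$. Then $n^{c+1}\le2^{N/2}$.

\begin{proof}[Proof of (A)]
We use a standard passage from mistake bounds to random examples (see \cite{Lit}). Write an input of $f$ as $(u,b)$ with $b\in\{0,1\}^h$. A request is a pair $(u,y)$, and $C((u,y),b)=1$ if and only if $f(u,b)=y$. Set $\eta=0.1$.

A {\em training step} draws $(u,b)$ uniformly and tests $(u,f(u,b))$. If the test rejects, the step teaches this request with the index of $b$. The algorithm chooses $r\in\{0,\ldots,10n-1\}$ uniformly and makes $r$ training steps. Then, for the given $y=f(x)$, it tests $(u,y)$ for all $u\in\{0,1\}^{N-h}$. At the first accepted request it searches $B$ for a witness, outputs the resulting preimage, and stops.

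For the analysis, consider a run of $10n$ training steps in which step $r+1$ draws $x$. As $x$ is uniform, this run is independent of $r$. It is successful with probability at least $0.9$, and then at most $n$ of its steps reject. So with probability at least $0.81$ it is successful and step $r+1$ accepts. In that case the algorithm meets an accepted request, and the first one it meets has a witness.

The expected time is $(n^{c+1}+2^{N-h}n^{1-\delta})\poly(s)$, which is at most $2^{N-\delta h}\poly(s)$. Stopping at ten times the bound on the expectation leaves success probability above $2/3$.
\end{proof}

\begin{proof}[Proof of (B)]
A request is the code of a circuit of size at most $s$ with $h$ inputs, and $C$ evaluates it on $b$. Thus $d=\poly(s)$, and $C$ and $B$ depend only on $N$ and $s$. Advice is used in a similar way for online Orthogonal Vectors in \cite{GGKS}.

Set $\eta=1/2$. As long as some rejected request has a witness, teach it. Fix coins for which this process is successful. It then ends in a state in which $\mathrm{TEST}$ accepts exactly the satisfiable circuits. This state is the advice, and it has $2^{N/2}\poly(s)$ bits. Given a circuit with $N$ inputs, fix its first $N-h$ inputs in all possible ways and test each resulting circuit. This takes time $2^{N-\delta h}\poly(s)$.
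\end{proof}

\begin{proof}[Proof of (C)]
Let $C(a,b)=1$ if and only if $a\cap b=\emptyset$. Let $n$ be the largest power of two with $n^{c+1}\le N$. Split $Q$ into $\lceil N/n\rceil$ lists of length $n$, repeating sets in the last list if needed. Put $\rho=n^{-\delta/2}$ and $\eta=1/(10N)$.

For each list $B$, initialize the structure and process every $a\in P$ as follows.
\begin{itemize}
\item If $\mathrm{TEST}(a)$ accepts, mark $a$.
\item Otherwise, with probability $\rho$, search $B$ for a witness. If a witness $j$ is found, call $\mathrm{TEACH}(a,j)$.
\end{itemize}
If a structure aborts, stop with an arbitrary answer. After all lists are processed, compare the unmarked sets of $P$, one at a time, with all of $Q$. Answer yes at the first that meets every set of $Q$. If there is none, answer no.

With probability at least $0.9$ all structures are successful. Then each marked set is disjoint from some set of $Q$, and the answer is correct.

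For one list, the tests take time $\tilde O(Nn^{1-\delta})$ and the searches take expected time $\tilde O(\rho Nn)$. Initialization and teaching take expected time $\tilde O(n^{c+1})=\tilde O(N)$. The total over all lists is $\tilde O(N^2n^{-\delta/2})$.

Call it a {\em miss} when a set is rejected although it has a witness in the current list. Each miss causes a call of $\mathrm{TEACH}$ with probability $\rho$, independently of the past. There are at most $n^{1-\delta}+1$ calls for each list. So the expected number of misses is at most $2n^{1-\delta}/\rho$ for one list, and $O(Nn^{-\delta/2})$ in total. Each set examined in the last phase, except possibly the final one, has a witness in some list and was missed there. Hence this phase also takes expected time $\tilde O(N^2n^{-\delta/2})$.

Stop at ten times the bound on the expectation. Since $n=\Theta(N^{1/(c+1)})$, every positive $\gamma<\delta/(2c+2)$ works in (A), (B) and (C).
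\end{proof}

\section{Forced traps under edge insertions}

\subsection{Maintaining forced-connected sets}

Suppose that edges of player 0 are inserted into an arena. Following the forcing rule of \cite{LKTX}, we keep a graph $D$ on $V$. It starts without edges and receives them one at a time.
\begin{itemize}
\item Every edge of player 0, initial or inserted, is added to $D$.
\item When all successors of a vertex $v\in V_1$ first lie in one SCC of $D$, one edge leaving $v$ is added to $D$.
\end{itemize}
Call $D$ {\em stable} if neither rule has an edge left to add. The next two lemmas adapt the arguments of \cite{LKTX} from the whole arena to all its subsets. Related static decompositions appear in \cite{All,CR}.

\begin{lemma}\label{L:sound}
Every SCC of $D$ is forced-connected.
\end{lemma}
\begin{proof}
This holds at the start, and new edges of player 0 keep a set forced-connected. Suppose that an added edge merges several old SCCs into $X$. Each $v\in X\cap V_1$ has an edge of $D$ into $X$. All successors of $v$ lie in the old SCC of the head of this edge. So $X$ is an FT.

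Let $(v,w)$ be an edge of $D$ inside $X$. If $v\in V_0$, player 0 can move to $w$. If $v\in V_1$, the token enters the old SCC of $w$, and there player 0 can force it to $w$ by induction. Thus player 0 can follow every path of $D$ inside $X$.
\end{proof}

\begin{lemma}\label{L:complete}
If $D$ is stable, then every forced-connected set $X$ lies in one SCC of $D$.
\end{lemma}
\begin{proof}
Suppose that $X$ meets several SCCs, and let $Y$ be the first of them in a topological order. Player 0 can force the token from $X\setminus Y$ to $Y$ inside $X$. Hence some $v\in X\setminus Y$ is a vertex of player 0 with a successor in $Y$, or a vertex of player 1 with $E(v)\subseteq Y$. By stability, $D$ has an edge from $v$ into $Y$. This contradicts the choice of $Y$.
\end{proof}

\begin{theorem}\label{T:fc}
The maximal forced-connected sets partition $V$. They can be maintained under insertions of player 0's edges deterministically in total time $m^{1+o(1)}$.
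\end{theorem}
\begin{proof}
After each insertion, apply the rules until $D$ is stable. By Lemmas \ref{L:sound} and \ref{L:complete}, its SCCs are the maximal forced-connected sets. The algorithm of \cite{CKLMP} explicitly maintains the SCCs of a directed graph under $m$ edge insertions in deterministic total time $m^{1+o(1)}$. We run it on $D$.

To detect when the second rule applies, let $v\in V_1$ have the successors $u_1,\ldots,u_g$. Store each pair $\{u_1,u_i\}$, $i\ge2$, at both its vertices, and count the pairs of $v$ that are split between two SCCs. When two SCCs merge, relabel the one with fewer vertices and inspect the pairs stored at its vertices. The rule applies to $v$ when its count is zero. Each vertex is relabelled at most $\log_2|V|$ times, so this costs $O(m\log m)$ in total.
\end{proof}

\subsection{Maintaining maximal forced traps}

Forced-connected sets grow by merging smaller ones along cycles. A large FT, in contrast, can appear at once in an arena whose FTs were all singletons.

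\begin{theorem}\label{T:ft}
Suppose that a subquadratic algorithm maintains, under insertions of player 0's edges, whether a fixed vertex lies in an FT with at least two vertices. Then (A), (B) and (C) hold for some $\gamma>0$. In particular, they follow from a subquadratic algorithm for maximal end components under insertions.
\end{theorem}
\begin{proof}
Let $(G,T_0,z)$ be a normal instance. Form $G^+$ by adding a vertex $\top$ with a loop, giving each $q\in T_0$ to player 0, and replacing its edge by $(q,\top)$. When $q$ is removed from $T$, insert $(q,z)$. A vertex of $T$ is then attracted to $\top$, and a vertex of $T_0\setminus T$ is attracted exactly when $z$ is. So the attractor of $\{\top\}$ in $G^+$ is $\Attr_1(T)\cup\{\top\}$. We claim that $z$ lies in an FT of $G^+$ with at least two vertices if and only if $z\notin\Attr_1(T)$.

$\Rightarrow$: Such an FT is a 1-trap that does not contain $\top$. So it is disjoint from the attractor.

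$\Leftarrow$: The complement of the attractor is a non-empty 1-trap of $G^+$. In the graph that it induces, take an SCC $X$ that no edge leaves. Then $X$ is a strongly connected 1-trap. If $z\notin X$, then $X\cap T_0=\emptyset$, because vertices of $T_0$ have edges only to $z$ and $\top$. In that case $X$ is a 1-trap of $G$ disjoint from $T_0$, which contradicts $\Attr_1(T_0)=V$. So $z\in X$, and $|X|\ge2$ because $z$ has no loop.

Theorem \ref{T:main} now applies.
\end{proof}

\subsection{Applications}

We apply Theorem \ref{T:main} to four more problems. Each can be solved in total time $O(m^2)$, by \cite{CH} or by linear-time recomputation. For a formula, $m$ is its length. The {\em $k$-core} of an undirected graph is its largest subgraph of minimum degree at least $k$. Maintaining it is a much studied problem in graph databases; see, for instance, \cite{ZYZQ}.

\begin{theorem}\label{T:app}
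A subquadratic algorithm for maintaining any of the following implies (A), (B) and (C) for some $\gamma>0$:
\begin{enumerate}
\item the winner from a fixed vertex of a reachability or B\"uchi game, under deletions of edges of the player who has this objective;
\item the winner from a fixed vertex of a B\"uchi game, under insertions of edges of the B\"uchi player;
\item satisfiability of a Horn formula, under deletions of unit clauses;
\item membership of a fixed vertex in the $k$-core, under edge insertions, for any fixed $k\ge3$.
\end{enumerate}
\end{theorem}
\begin{proof}
In each case we simulate a normal instance $(G,T_0,z)$ with an instance of size $O(m)$ and one update for each removal.

1) Add a vertex $\top$ with a loop. Give each $q\in T_0$ to player 1 and add the edge $(q,\top)$. Delete this edge when $q$ is removed. Player 1 can force the token from $z$ to $\top$, once or infinitely often, if and only if $z\in\Attr_1(T)$.

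2) In $G^+$, let player 0 try to visit $V$ infinitely often, that is, to avoid $\top$. Player 0 wins from $z$ if and only if $z\notin\Attr_1(T)$.

3) Take the vertices as variables. Use the clause $v\to u$ for each edge $(u,v)$ with $u\in V_1$, the clause $(\bigwedge_{v\in E(u)}v)\to u$ for each $u\in V_0$, the unit clauses $q$ for $q\in T$, and $\neg z$. Without $\neg z$, the least model is $\Attr_1(T)$. So the formula is satisfiable if and only if $z\notin\Attr_1(T)$.

4) We use one-way gadgets, as in the simulations of monotone circuits by cores in \cite{AM,CF}. Let $k=3$ first. Route the edges entering each vertex $v$ through a binary tree of new vertices with one successor each. Route the edges leaving $v$ through a binary tree of new vertices that belong to the owner of $v$. The attractor does not change on the old vertices. Now each vertex meets at most three edges and has at most two successors, and each old vertex meets at most two edges. Put $\theta(u)=0$ if $u\in T$. Otherwise, put $\theta(u)=2$ if $u$ belongs to player 0 and has two successors, and $\theta(u)=1$ in the remaining cases. Thus $u$ enters the attractor once $\theta(u)$ of its successors have entered it.

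Build an undirected graph on these vertices and a clique of four {\em anchors}. For each arena edge $(u,v)$, add new vertices $g_1,\ldots,g_4$ and the edges
$$vg_1,\quad g_1g_2,\quad g_1g_3,\quad g_2g_4,\quad g_3g_4,\quad g_4u,$$
and join each of $g_2,g_3,g_4$ to one anchor. Then join each arena vertex $u$ to anchors until its degree is $\theta(u)+2$. The degree bounds above make this possible. Removing $q$ from $T$ raises $\theta(q)$ from 0 to 1, and we insert one more edge from $q$ to an anchor.

The 3-core is found by deleting vertices of degree at most two as long as possible. The anchors are never deleted. While $v$ is present, no $g_i$ of the edge $(u,v)$ is deleted, even if $u$ is gone. Once $v$ is deleted, $g_1,\ldots,g_4$ are deleted in turn. So an arena vertex $u$, while present, loses one neighbour for each deleted successor and no others. It is deleted once $\theta(u)$ of its successors are deleted, and not before. Therefore $z$ is in the 3-core if and only if $z\notin\Attr_1(T)$.

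For $k>3$, add $k-3$ vertices adjacent to each other and to all other vertices. With the anchors they form a clique on $k+1$ vertices, which is never deleted, and all other degrees grow by $k-3$. The same deletions take place.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AV14} A. Abboud and V. Vassilevska Williams. Popular conjectures imply strong lower bounds for dynamic problems. In {\em FOCS}, 2014.
\bibitem{AVW} A. Abboud, V. Vassilevska Williams, and J. Wang. Approximation and fixed parameter subquadratic algorithms for radius and diameter in sparse graphs. In {\em SODA}, 2016.
\bibitem{All} X. Allamigeon. On the complexity of strongly connected components in directed hypergraphs. {\em Algorithmica}, 69(2), 2014.
\bibitem{AV26} J. Alman and V. Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.
\bibitem{AM} R. Anderson and E. Mayr. A P-complete problem and approximations to it. Technical report, Stanford University, 1984.
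\bibitem{BPW} A. Bernstein, M. Probst, and C. Wulff-Nilsen. Decremental strongly-connected components and single-source reachability in near-linear time. In {\em STOC}, 2019.
\bibitem{Cantor} D. Cantor. On non-blocking switching networks. {\em Networks}, 1(4), 1971.
\bibitem{CDHS} K. Chatterjee, W. Dvo\v{r}\'ak, M. Henzinger, and A. Svozil. Near-linear time algorithms for Streett objectives in graphs and MDPs. In {\em CONCUR}, 2019.
\bibitem{CH} K. Chatterjee and M. Henzinger. Efficient and dynamic algorithms for alternating B\"uchi games and maximal end-component decomposition. {\em J. ACM}, 61(3), 2014. See also arXiv:1109.5018.
\bibitem{CKLMP} L. Chen, R. Kyng, Y. P. Liu, S. Meierhans, and M. Probst Gutenberg. Almost-linear time algorithms for incremental graphs: cycle detection, SCCs, $s$-$t$ shortest path, and minimum-cost flow. In {\em STOC}, 2024. arXiv:2311.18295.
\bibitem{CR} C. Comin and R. Rizzi. Linear-time safe-alternating DFS and SCCs. arXiv:1610.09679.
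\bibitem{CF} Y. S. Couto and C. G. Fernandes. Hardness of dynamic core and truss decompositions. arXiv:2509.13584, 2025.
\bibitem{GGKS} K. Gajulapalli, A. Golovnev, S. King, and S. Saraogi. Online orthogonal vectors revisited. In {\em SODA}, 2026.
\bibitem{HKNS} M. Henzinger, S. Krinninger, D. Nanongkai, and T. Saranurak. Unifying and strengthening hardness for dynamic problems via the online matrix-vector multiplication conjecture. In {\em STOC}, 2015.
\bibitem{KPP} T. Kopelowitz, S. Pettie, and E. Porat. Higher lower bounds from the 3SUM conjecture. In {\em SODA}, 2016.
\bibitem{LKTX} Z. Liang, B. Khoussainov, T. Takisaka, and M. Xiao. Connectivity in the presence of an opponent. In {\em ESA}, 2023. arXiv:2304.08783.
\bibitem{Lit} N. Littlestone. From on-line to batch learning. In {\em COLT}, 1989.
\bibitem{ETH} OpenAI. The Exponential Time Hypothesis is false. Preprint, github.com/openai/math, October 2026.
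\bibitem{ZYZQ} Y. Zhang, J. X. Yu, Y. Zhang, and L. Qin. A fast order-based approach for core maintenance. arXiv:1606.00200, 2016.
\end{thebibliography}

\section{Appendix: Cantor's network}

We include a proof of Lemma \ref{L:net} to keep the paper self-contained. The construction is that of \cite{Cantor}, with constants that are not optimized.

Let $n=2^\ell$, and name the inputs and the outputs by the strings in $\{0,1\}^\ell$. A {\em plane} has the vertices $(i,x)$, where $0\le i\le2\ell$ is the layer and $x\in\{0,1\}^\ell$. There are edges from $(i-1,x)$ to $(i,x)$ and to $(i,x')$. Here $x'$ is $x$ with bit $i$ flipped if $i\le\ell$, and with bit $2\ell+1-i$ flipped otherwise. Take $2\ell+1$ disjoint planes. Join input $x$ to $(0,x)$, and $(2\ell,x)$ to output $x$, in every plane. The graph has $O(n\ell^2)$ edges, and $(2\ell+1)n$ {\em middle} vertices in layer $\ell$.

Fix a family of vertex-disjoint input-output paths, an unused input $x$ and an unused output $y$. There is exactly one path from $x$ to each middle vertex. Call it {\em blocked} if it meets the family. No such path is blocked in layer 0, because $x$ is unused.

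Let $1\le i\le\ell$. A vertex of layer $i$ that is reachable from $x$ agrees with $x$ in the bits $i+1,\ldots,\ell$, and it lies on $2^{\ell-i}$ of the paths from $x$ to the middle. A path of the family through such a vertex starts at an input that agrees with $x$ in the same bits. There are at most $2^i$ such paths, and each has one vertex in layer $i$. So at most $n$ paths are blocked in layer $i$, and at most $\ell n$ are blocked in total.

By symmetry, at most $\ell n$ of the paths from the middle vertices to $y$ are blocked. Since there are more than $2\ell n$ middle vertices, one of them has both its paths unblocked. Together these two paths join $x$ to $y$ and avoid the family. \hfill$\square$

\end{document}
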